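# Stokes supermatrices and $U_q(\mathfrak{gl}(m|n))$: a proof by one rectangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Xu showed that the Stokes supermatrices of the quantum confluent hypergeometric supersystem satisfy the RLL relations, and so define a representation of $U_q(\mathfrak{gl}(m|n))$. We give a short, self-contained proof. The relations are holomorphic in the parameters, so we may assume that the exponentials only oscillate and that the coupling is small. The two sides of each relation are then limits of the parallel transport of a flat connection along the two halves of the boundary of a large rectangle. No formal series, Borel summation or isomonodromy argument is needed. We also correct two slips in the printed statement.

## 1. The theorem

### Setting

Let $N=m+n$. Give the indices $1,\dots,N$ parities $\bar i$, with $m$ even and $n$ odd. The *standard order* lists the even indices first, but we allow any order. For $h\in\mathbb C$ put
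$$d_i=(-1)^{\bar i},\qquad q=e^{\pi\mathrm ih},\qquad q_i=q^{d_i}.$$
Let $W=\mathbb C^{m|n}$, with basis $v_i$ and matrix units $E_{ij}$. Let $V$ be any finite-dimensional $\mathfrak{gl}_{m|n}$-supermodule, with the generators acting as $e_{ij}$. Tensor products obey the Koszul sign rule. We write $[x,y]_r=xy-r(-1)^{|x||y|}yx$ and $[x,y]=[x,y]_1$.

On $V\otimes W$ consider the equation
$$F'(z)=\Big(\Lambda+\frac{hT}{z}\Big)F(z),\qquad \Lambda=\sum_i\lambda_i\,1\otimes E_{ii},\qquad T=\sum_{i,j}(-1)^{\bar i\bar j}e_{ij}\otimes E_{ij}.\tag{1}$$
The diagonal part of $T$ is $D=\sum_i d_i\,e_{ii}\otimes E_{ii}$. In the notation of [LWX], $\Lambda=hu$ and $D=\delta T$.

As in [LWX, §2.4], we use a direction $\theta$ with
$$\operatorname{Im}(e^{\mathrm i\theta}\lambda_1)>\dots>\operatorname{Im}(e^{\mathrm i\theta}\lambda_N).\tag{2}$$
After renumbering the indices, this covers all distinct $\lambda_i$ and every admissible direction.

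For $\phi\in\theta+\pi\mathbb Z$, let $F_\phi\sim e^{\Lambda z}z^{hD}$ be the canonical solution in direction $\phi$; it is constructed in Lemma 1. Define the Stokes matrices and their renormalizations by
$$F_\theta=F_{\theta\pm\pi}S^\pm,\qquad L^\pm=e^{\pm\pi\mathrm ihD}S^\pm=\sum_{i,j}L^\pm_{ij}\otimes E_{ij}.$$
The standard super $R$-matrix is
$$R=\sum_{i,j}q_i^{\delta_{ij}}E_{ii}\otimes E_{jj}+(q-q^{-1})\sum_{i<j}d_i\,E_{ji}\otimes E_{ij}.$$
On $V\otimes W\otimes W$ it acts in the last two factors. For an operator $X$ on $V\otimes W$ and $p=1,2$, let $X_p$ denote $X$ acting on $V$ and the $p$-th copy of $W$.

The superalgebra $U_q(\mathfrak{gl}(m|n))$ has commuting even generators $K_a^{\pm1}$ $(1\le a\le N)$ and generators $e_i,f_i$ $(1\le i<N)$ of parity $\bar i+\overline{i+1}$. Its relations are as follows.

* **(R1)** $K_ae_iK_a^{-1}=q^{\delta_{ai}-\delta_{a,i+1}}e_i$ and $K_af_iK_a^{-1}=q^{\delta_{a,i+1}-\delta_{ai}}f_i$.
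* **(R2)** $[e_i,f_j]=\delta_{ij}\big(K_i^{d_i}K_{i+1}^{-d_{i+1}}-K_i^{-d_i}K_{i+1}^{d_{i+1}}\big)/(q_i-q_i^{-1})$.
* **(R3)** For $x=e$ and for $x=f$:
  * $[x_i,x_j]=0$ if $|i-j|\ne1$;
  * $[x_i,[x_i,x_j]_{q^{-1}}]_q=0$ if $|i-j|=1$ and $x_i$ is even;
  * $[[[x_{i-1},x_i]_q,x_{i+1}]_{q^{-1}},x_i]=0$ if $1<i<N-1$ and $x_i$ is odd.

For the standard order this is [LWX, Definition 4.1].

**Theorem.** *Assume (2).*

*(a) For every $h\in\mathbb C$,*
$$R\,L_1^{\epsilon_1}L_2^{\epsilon_2}=L_2^{\epsilon_2}L_1^{\epsilon_1}R\qquad\text{for }(\epsilon_1,\epsilon_2)=(+,+),\ (-,-),\ (-,+).\tag{3}$$

*(b) For every $h\notin\mathbb Z$, the assignment*
$$e_i\mapsto\frac{L^-_{ii}L^+_{i,i+1}}{q_i^{-1}-q_i},\qquad f_i\mapsto\frac{L^-_{i+1,i}L^+_{ii}}{q_i-q_i^{-1}},\qquad K_a\mapsto(L^+_{aa})^{d_a}$$
*is a representation of $U_q(\mathfrak{gl}(m|n))$ on $V$.*

*Both parts also hold for the pair $e^{-cD}L^\pm e^{cD}$, for any $c\in\mathbb C$.*

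Parts (a) and (b) are Theorems 3.1 and 1.1 of [LWX], with two corrections. There the factor $e^{\pi\mathrm ihD}$ is printed to the right of $S^+$, and the mixed relation is printed with signs $(+,-)$. Section 5 shows that the printed versions fail for a two-dimensional module.

### Previous proofs

Toledano Laredo [TL] and Toledano Laredo–Xu [TLX] obtained the $R$-matrix of $U_\hbar\mathfrak g$ as a Stokes matrix, for semisimple $\mathfrak g$ and formal $\hbar$. They use a twist that kills the Knizhnik–Zamolodchikov (KZ) associator.

Xu [X2] proved the theorem for irreducible modules of the ordinary general linear Lie algebra, including resonant $h$. Li, Wang and Xu [LWX] treated the super case, for indecomposable $V$ and $h\notin\mathbb Q$. Their proof has five stages:

1. construct a formal solution of a two-variable KZ system;
2. factor it in three ways;
3. prove by induction that the first factors have holomorphic coefficients;
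4. Borel-sum, and remove apparent Stokes rays by an isomonodromy argument;
5. compare six resummed solutions.

The later paper [X3], on higher order poles, also proceeds by formal solution, factorization and resummation. The Yangian description in [TX] takes the RLL relations as an input.

The closest antecedent of our proof is Xu's note [X1], which derives the Yang–Baxter equation from real asymptotic zones of the KZ system. It treats only the vector representation, with no odd indices and with imaginary $\Lambda$. In its arXiv version, the reduction to two points replaces the system by an approximate one without an error estimate.

### What is new

We keep the real picture of [X1], which is the factorized scattering picture of Yang [Y], and add two steps.

* The whole theorem follows, by the identity theorem, from the case where $\Lambda$ is imaginary **and $h$ is small**. In that case solutions grow more slowly along horizontal lines than a prescribed small power.
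* In that case one first-order estimate (Lemma 3) computes the transport across a pole. One rectangle then gives all three relations (3).

These two steps replace stages 1–4, and no canonical solution in two variables is ever constructed. The proof needs neither indecomposability nor nonresonance, so it also gives the extension to rational $h$ stated in [LWX, Remark 1.2].

The new argument is Section 3. Sections 2 and 4 prove standard facts, so that no result of the papers above is assumed.

## 2. The one-variable equation

Call $X=\sum X_{ij}\otimes E_{ij}$ *neutral* if it is even and commutes with every $e_{aa}\otimes1-1\otimes E_{aa}$. Equivalently, $X_{ij}$ has parity $\bar i+\bar j$ and
$$[e_{aa},X_{ij}]=(\delta_{ai}-\delta_{aj})X_{ij}.\tag{4}$$
Neutral operators form an algebra containing $\Lambda$, $T$ and $D$. Put $X^{\rm d}=\sum X_{ii}\otimes E_{ii}$ and $X^{\rm o}=X-X^{\rm d}$. If $X$ is neutral, then $X^{\rm d}$ commutes with $D$.

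**Lemma 1.** *Assume (2), and let $h\in\mathbb C$ and $\phi\in\theta+\pi\mathbb Z$. Equation (1) has a unique neutral solution $F_\phi=H(z)e^{\Lambda z}z^{hD}$ on the universal cover of $\mathbb C^\times$ such that $H\to1$ as $z\to\infty$ in $|\arg z-\phi|\le\pi/2$. In that sector $H=1+O(|z|^{-1/2})$.*

*The matrices $S^+$ and $S^-$ are neutral and holomorphic in $(\Lambda,h)$. They are upper and lower unitriangular, respectively.*

*Proof.* The substitution
$$F_{\phi+\psi}(z;\Lambda)=F_\phi(e^{-\mathrm i\psi}z;e^{\mathrm i\psi}\Lambda)\,e^{\mathrm i\psi hD}\tag{5}$$
reduces existence to the case where $\phi=0$ and the numbers $\operatorname{Im}\lambda_i$ are distinct. The equation for $H$ is
$$H'=[\Lambda,H]+h(TH-HD)/z.\tag{6}$$
Following Levinson's method [CL, Ch. 3], we solve it in the form $H=1+JH$, where
$$(JH)_{ij}(z)=-h\int_0^\infty e^{-(\lambda_i-\lambda_j)\nu s}\,(TH-HD)_{ij}(z+\nu s)\,\frac{\nu\,ds}{z+\nu s}.$$
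Here $\nu=1$ if $i=j$. Otherwise $\nu=\pm\mathrm i$ is chosen so that the exponential decays.

Work with neutral holomorphic functions on $\operatorname{Re}z>r\ge1$, with the norm
$$\|H\|_*=\sup\big(\|H^{\rm d}\|+|z|^{1/2}\|H^{\rm o}\|\big).$$
Since $|z|\le(1+s)|z+\nu s|$, we have $\|(JH)^{\rm o}\|\le C|z|^{-1}\|H\|_*$. Neutrality gives $(TH-HD)^{\rm d}=(T^{\rm o}H^{\rm o})^{\rm d}$. So the diagonal integrands are $O(|z+s|^{-3/2})\|H\|_*$, and $\|(JH)^{\rm d}\|\le C|z|^{-1/2}\|H\|_*$.

Thus $J$ has norm at most $2Cr^{-1/2}$, with $C$ independent of $r$ and locally uniform in $(\Lambda,h)$. For large $r$, the series $H=\sum_kJ^k1$ converges and is holomorphic in $(z,\Lambda,h)$. It solves (6) and equals $1+O(|z|^{-1/2})$. Continue it by the linear equation (6). Gronwall's inequality for $H-1$, on horizontal segments of length at most $r+1$, extends the estimate to large $z$ with $\operatorname{Re}z\ge0$.

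Now suppose that two neutral solutions $F$ and $FX$ both have $H\to1$ along some ray. Along that ray,
$$e^{\Lambda z}z^{hD}Xz^{-hD}e^{-\Lambda z}\to1.$$
The conjugation fixes $X^{\rm d}$, so $X^{\rm d}=1$. Since $z^{\pm hD}$ grows at most polynomially, $X_{ij}=0$ whenever $e^{(\lambda_i-\lambda_j)z}$ grows exponentially on the ray. Using both rays $\arg z=\phi\pm\pi/2$ gives uniqueness. Using the ray $\arg z=\theta\pm\pi/2$ gives the triangularity of $S^\pm=F_{\theta\pm\pi}^{-1}F_\theta$. ∎

These are the canonical solutions of [LWX]. Theirs are defined, for $h\notin\mathbb Q$, as sums of the unique formal solution. They are therefore fixed by conjugation by the parity operator and by $\exp t(e_{aa}\otimes1-1\otimes E_{aa})$. So they are neutral, and the uniqueness in Lemma 1 applies.

Let $\rho(e_{ij})=-(-1)^{\bar i(\bar j+1)}E_{ji}$ be the dual vector representation on $W$. For $V=(W,\rho)$ we have $T=-\Pi$, where $\Pi(v_i\otimes v_j)=(-1)^{\bar i\bar j}v_j\otimes v_i$.

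**Lemma 2.** *For $V=(W,\rho)$, $\theta=0$ and $0<h<1/2$, we have $L^+=R^{-1}$.*

*Proof.* Neutral operators preserve the weight spaces of $W\otimes W$. On the line through $v_i\otimes v_i$ we have $T=D=-d_i$, so $L^+=q_i^{-1}=R^{-1}$.

The other weight spaces have bases $v_j\otimes v_i,\ T(v_j\otimes v_i)$ with $i<j$. In such a basis $D=0$, $\Lambda=\operatorname{diag}(\lambda_i,\lambda_j)$, and for some number $c$,
$$T=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad R^{-1}=\begin{pmatrix}1&q-q^{-1}\\0&1\end{pmatrix},\qquad L^+=S^+=\begin{pmatrix}1&c\\0&1\end{pmatrix}.$$
After multiplying solutions by a scalar exponential, we may assume $\lambda_i+\lambda_j=0$. Then $f(z)\mapsto Tf(e^{\pi\mathrm i}z)$ acts on the space of solutions. We compute its trace in two bases.

Uniqueness gives $TF_\pi(e^{\pi\mathrm i}z)T=F_0(z)$. Hence $TF_0(e^{\pi\mathrm i}z)=F_0(z)TS^+$, and the trace is $c$. On the other hand, the Frobenius solutions $z^{\pm h}\big((1,\pm1)^{\mathsf t}+O(z)\big)$ at $0$ are eigenvectors with eigenvalues $q$ and $-q^{-1}$. So $c=q-q^{-1}$. ∎

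## 3. Proof of the RLL relations

### The flat connection

On $V\otimes W\otimes W$, let $T_3,D_3,L_3^\pm$ be the operators $T,D,L^\pm$ of the module $(W,\rho)$, acting in the last two factors. Thus $T_3=-\Pi$. The operators $\Lambda_1,\Lambda_2,D_1,D_2,D_3$ commute with each other. Whenever $\{\alpha,\beta,\gamma\}=\{1,2,3\}$,
$$[T_\alpha,T_\beta+T_\gamma]=0,\qquad[L^\pm_\alpha,D_\beta+D_\gamma]=0.\tag{7}$$

To see this for $\alpha=1$, write
$$T_2+T_3=\sum(-1)^{\bar i\bar j}\big(e_{ij}\otimes1+1\otimes\rho(e_{ij})\big)\otimes E_{ij},$$
$$D_2+D_3=\sum d_a\big(e_{aa}\otimes1-1\otimes E_{aa}\big)\otimes E_{aa}.$$
The first identity holds because $T$ is the image of the invariant Casimir tensor $-\sum d_j\,e_{ij}\otimes e_{ji}$. The second holds because $L^\pm$ is neutral. Conjugation by $\Pi$ gives the case $\alpha=2$, and shows that $[T_3,T_1+T_2]=0$. Finally, $L_3^\pm$, $T_3$ and $R$ preserve the weight spaces of $W\otimes W$, so they commute with $D_1+D_2$ and with $\Lambda_1+\Lambda_2$.

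Put $z_3=z_2-z_1$. As in the earlier proofs, we use the dynamical KZ system [FMTV]:
$$\partial_{z_1}Y=\Big(\Lambda_1+\frac{hT_1}{z_1}-\frac{hT_3}{z_3}\Big)Y,\qquad\partial_{z_2}Y=\Big(\Lambda_2+\frac{hT_2}{z_2}+\frac{hT_3}{z_3}\Big)Y.\tag{8}$$
It is flat. The cross derivatives of the two coefficients agree, and by (7) their commutator is
$$h^2[T_1,T_2]\,\frac{z_3-z_2+z_1}{z_1z_2z_3}=0.$$

### Reduction to imaginary $\Lambda$ and small $h$

By (7), conjugation by $e^{-c(D_1+D_2+D_3)}$ replaces $L^\pm$ by $e^{-cD}L^\pm e^{cD}$ in (3). It fixes $R$, since $D_3$ is scalar on each weight space. So (3) is invariant under this replacement, and by (5) we may take $\theta=0$.

By Lemma 1, both sides of (3) are holomorphic on the convex domain
$$\{(\Lambda,h)\in\mathbb C^N\times\mathbb C:\ \operatorname{Im}\lambda_1>\dots>\operatorname{Im}\lambda_N\}.$$
A holomorphic function on this domain that vanishes on a nonempty open piece of $(\mathrm i\mathbb R)^N\times\mathbb R$ has zero Taylor series there, so it vanishes identically. Fix an operator norm. We may therefore assume
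$$\lambda_i\in\mathrm i\mathbb R,\qquad0<h<\tfrac12,\qquad h\|D_\alpha\|\le\tfrac1{20}\quad(\alpha=1,2,3).\tag{9}$$

### The rectangle

For $(\epsilon_1,\epsilon_2)=(+,+),(-,-),(-,+)$, take respectively
$$(y_1,y_2)=(1,2),\quad(-2,-1),\quad(-1,1).$$
Restrict (8) to the plane $z_1=x_1+\mathrm iy_1$, $z_2=x_2+\mathrm iy_2$ with $(x_1,x_2)\in\mathbb R^2$. Write $z_3=x_3+\mathrm iy_3$ and put $\epsilon_3=+$. For each $\alpha$, the number $y_\alpha$ has sign $\epsilon_\alpha$ and $|y_\alpha|\ge1$. The plane therefore meets no pole, and by flatness (8) has an invertible solution $Y$ on all of it.

For $\operatorname{Re}z\ne0$, let $\langle z\rangle$ be whichever of $\pm z$ has positive real part. Off the three lines $x_\alpha=0$ define, using principal powers,
$$\Phi=e^{\Lambda_1z_1+\Lambda_2z_2}\prod_{\alpha=1}^3\langle z_\alpha\rangle^{hD_\alpha},\qquad U=\Phi^{-1}Y.$$

Let $\ell$ be large. We join two opposite corners of the rectangle $|x_1|\le2\ell$, $|x_2|\le3\ell$ along its boundary in both ways. In the coordinates $(x_1,x_2)/\ell$, the two paths are
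$$\begin{aligned}&(2,3)\xrightarrow{\ 3\ }(2,1)\xrightarrow{\ 2\ }(2,-3)\xrightarrow{\ 1\ }(-2,-3),\\&(2,3)\xrightarrow{\ 1\ }(-2,3)\xrightarrow{\ 2\ }(-2,-1)\xrightarrow{\ 3\ }(-2,-3).\end{aligned}\tag{10}$$
On a segment labelled $\alpha$, the coordinate $x_\alpha$ decreases from at least $\ell$ to at most $-\ell$. The other two coordinates have absolute value at least $\ell$ throughout.

**Lemma 3.** *Assume (9). If $a\to b$ is a segment in (10) labelled $\alpha$, then*
$$U(b)U(a)^{-1}=L_\alpha^{\epsilon_\alpha}+O(\ell^{-1/5})\qquad(\ell\to\infty).$$

Granting the lemma, multiply the three factors $U(b)U(a)^{-1}$ along each path. Both products telescope to the same operator. Letting $\ell\to\infty$ gives
$$L_1^{\epsilon_1}L_2^{\epsilon_2}L_3^+=L_3^+L_2^{\epsilon_2}L_1^{\epsilon_1}.$$
By Lemma 2, $L_3^+=R^{-1}$, so this is (3).

*Proof of Lemma 3.* Use $t=z_\alpha$ as the coordinate on the segment. There (8) reads
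$$\frac{dY}{dt}=\Big(M+\frac{hT_\beta}{t-w}\Big)Y,\qquad M=\Lambda_p+\frac{hT_\alpha}{t},$$
with the following data.

| $\alpha$ | $p$ | $\beta$ | $\gamma$ | $w$ | $\Theta$ |
|---|---|---|---|---|---|
| 1 | 1 | 3 | 2 | $z_2$ | $\Lambda_2z_2$ |
| 2 | 2 | 3 | 1 | $z_1$ | $\Lambda_1z_1$ |
| 3 | 2 | 2 | 1 | $-z_1$ | $(\Lambda_1+\Lambda_2)z_1$ |

Both $w$ and $\Theta$ are constant on the segment, and $z_\beta=\pm(t-w)$, $z_\gamma=\pm w$. We have $1\le|t|\le4\ell$ and $2\ell\le|w|\le4\ell$. The ratio $t/w$ stays within $O(1/\ell)$ of the interval $[-\frac32,\frac23]$. Hence $\Phi=g\,\Phi_0\,G$, where
$$g=(1-t/w)^{hD_\beta},\qquad\Phi_0=e^{\Lambda_pt}\langle t\rangle^{hD_\alpha},\qquad G=e^{\Theta}\langle w\rangle^{h(D_\beta+D_\gamma)}.$$
Write $L=L_\alpha^{\epsilon_\alpha}$. It commutes with $\Theta$, and so by (7) with the constant $G$. By (9),
$$\Phi_0^{\pm1}=O(\ell^{1/20}),\qquad G^{\pm1}=O(\ell^{1/10}).$$

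*Step 1: the near pole.* The equation $F'=MF$ is (1) for the pair of factors labelled $\alpha$. Let $F$ be its canonical solution $F_0$, taken on the line $\operatorname{Im}t=y_\alpha$ with $|\arg t|<\pi$. On the left half of this line, $t=e^{\epsilon_\alpha\pi\mathrm i}\langle t\rangle$. So Lemma 1 and the definition of $L^\pm$ give
$$F=\begin{cases}\big(1+O(|t|^{-1/2})\big)\Phi_0,&\operatorname{Re}t\to+\infty,\\[2pt]\big(1+O(|t|^{-1/2})\big)\Phi_0L,&\operatorname{Re}t\to-\infty.\end{cases}\tag{11}$$
In particular, $F^{\pm1}=O(\ell^{1/20})$ on the segment.

*Step 2: the far pole.* We have $(g^{-1}Y)'=(M+\Delta)\,g^{-1}Y$, where
$$\Delta=h\,\frac{g^{-1}T_\alpha g-T_\alpha}{t}+h\,\frac{g^{-1}T_\beta g-D_\beta}{t-w}.$$
Since $g(0)=1$, the product $w\Delta$ is a holomorphic function of $t/w\in\mathbb C\setminus[1,\infty)$, and this function does not depend on $\ell$. Thus $\Delta=O(\ell^{-1})$ and $\Delta'=O(\ell^{-2})$.

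Decompose operators into blocks according to the eigenspaces of $\Lambda_p$. The block diagonal parts of $T_\alpha$ and $T_\beta$ are $D_\alpha$ and $D_\beta$, and $g$ commutes with $\Lambda_p$, $D_\alpha$ and $D_\beta$. So the diagonal blocks of $\Delta$ vanish.

We can therefore remove $\Delta$ by the usual near-identity transformation of asymptotic integration [HL]. Let $Q$ have zero diagonal blocks and off-diagonal blocks $\Delta_{ij}/(\lambda_j-\lambda_i)$. Then
$$[\Lambda_p,Q]=-\Delta,\qquad Q=O(\ell^{-1}),\qquad Q'=O(\ell^{-2}).$$
Define $Z$ by $Y=g(1+Q)FZ$. Substitution gives
$$Z'=F^{-1}(1+Q)^{-1}\Big(\frac{h[T_\alpha,Q]}{t}+\Delta Q-Q'\Big)F\,Z.$$
The coefficient of $Z$ is $O(\ell^{-9/10}/|t|)$, so the integral of its norm over the segment is $O(\ell^{-9/10}\log\ell)$. Gronwall's inequality gives
$$Z(b)Z(a)^{-1}=1+O(\ell^{-1/2}).$$

*Step 3: the endpoints.* We have $U=G^{-1}\big(\Phi_0^{-1}(1+Q)F\big)Z$. At both endpoints $|t|\ge\ell$. By (11), the middle factor is $1+O(\ell^{-2/5})$ at $a$ and $L+O(\ell^{-2/5})$ at $b$. Since $G$ commutes with $L$,
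$$U(b)U(a)^{-1}=G^{-1}\big(L+O(\ell^{-2/5})\big)G=L+O(\ell^{-1/5}).\qquad∎$$

This proves part (a).

## 4. The Drinfeld–Jimbo relations

Part (b) follows from (a) by the easy direction of the comparison between the RLL and Drinfeld–Jimbo presentations [FRT, DF]. We give the computation with its signs. Besides (3), it uses only that $L^\pm$ are neutral and triangular, with
$$L^\pm_{aa}=\kappa_a^{\pm1},\qquad\kappa_a=e^{\pi\mathrm ihd_ae_{aa}}.$$
It therefore applies equally to $e^{-cD}L^\pm e^{cD}$. By continuity in $h$ we may assume $q^4\ne1$.

Let $A=\sum a_{ij}\otimes E_{ij}$ and $B=\sum b_{ij}\otimes E_{ij}$ be even. The coefficient of $E_{ij}\otimes E_{kl}$ in $RA_1B_2=B_2A_1R$ is the relation
$$q_j^{\delta_{jl}}b_{kl}a_{ij}-\eta\,q_i^{\delta_{ik}}a_{ij}b_{kl}=\xi\,\big(\mathbf 1_{k<i}\,a_{kj}b_{il}-\mathbf 1_{j<l}\,b_{kj}a_{il}\big),\tag{12}$$
where $\eta=(-1)^{(\bar i+\bar j)(\bar k+\bar l)}$ and $\xi=(-1)^{\bar j\bar k+\bar k\bar l+\bar l\bar j}(q-q^{-1})$.

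**(R1).** This follows from (4), since $K_a$ acts as $e^{\pi\mathrm ihe_{aa}}$.

**(R2).** Take $A=L^-$, $B=L^+$ and $(i,j,k,l)=(r+1,r,p,p+1)$. By (4), the left side of (12) is
$$q_r^{\delta_{r,p+1}}\,\kappa_p\,\big[\kappa_p^{-1}L^+_{p,p+1},\,L^-_{r+1,r}\kappa_r\big]\,\kappa_r^{-1}.$$
By triangularity, the right side is
$$\delta_{pr}(q_p-q_p^{-1})\big(\kappa_p^{-1}\kappa_{p+1}-\kappa_p\kappa_{p+1}^{-1}\big).$$
Dividing by $(q_p^{-1}-q_p)(q_r-q_r^{-1})$ gives (R2).

**(R3).** Let either $a_{ij}=L^+_{ij}$ or $a_{ij}=(-1)^{\bar i\bar j}L^-_{ji}$. In both cases $A$ is upper triangular and satisfies (12) with $B=A$. For the second choice, this is (12) for $L^-$ at the indices $(l,k,j,i)$, multiplied by $-\eta(-1)^{\bar i\bar j+\bar k\bar l}$. In both cases (4) gives
$$a_{cc}\,a_{ij}\,a_{cc}^{-1}=q_c^{\delta_{ci}-\delta_{cj}}a_{ij}.$$

Put $s_{ij}=a_{ii}^{-1}a_{ij}$. Then $s_i=s_{i,i+1}$ is the image of $e_i$, respectively $f_i$, up to a nonzero scalar. For $i<j$, $k<l$ and $i\le k$, relation (12) becomes
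$$q_j^{\delta_{jl}}s_{kl}s_{ij}-\eta\,q_k^{\delta_{ik}+\delta_{jk}}s_{ij}s_{kl}=-\xi\,\mathbf 1_{j<l}\,s_{kj}s_{il}.$$
Its special cases include $(q+q^{-1})s_i^2=0$ for odd $s_i$, and
$$[s_{ij},s_{kl}]=0\qquad\text{if }i<j<k<l\text{ or }i<k<l<j.\tag{13}$$
These give the quadratic relations in (R3). For $i<j<k$, further special cases are
$$[s_{jk},s_{ij}]_{q_j}=(q_j^{-1}-q_j)s_{ik},\qquad[s_{ij},s_{ik}]_{q_i}=0,\qquad[s_{jk},s_{ik}]_{q_k^{-1}}=0.\tag{14}$$

Since $[y,x]_r$ is proportional to $[x,y]_{r^{-1}}$, (14) gives
$$[s_i,[s_i,s_{i+1}]_{q_{i+1}^{-1}}]_{q_i}=0,\qquad[s_i,[s_i,s_{i-1}]_{q_i}]_{q_{i+1}^{-1}}=0.$$
If $s_i$ is even, then $q_i=q_{i+1}$. Both identities then expand to the cubic relation
$$s_i^2s_j-(q+q^{-1})s_is_js_i+s_js_i^2=0,\qquad j=i\pm1.$$

If $s_i$ is odd, put $r=q_i^{-1}=q_{i+1}$. By (14), $[[s_{i-1},s_i]_r,s_{i+1}]_{r^{-1}}$ is a multiple of $s_{i-1,i+2}$. So (13) gives
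$$[[[s_{i-1},s_i]_r,s_{i+1}]_{r^{-1}},s_i]=0.$$
Expand the left side using $s_i^2=0$ and $[s_{i-1},s_{i+1}]=0$. The only term involving $r$ is $\pm(r+r^{-1})s_is_{i-1}s_{i+1}s_i$. We may therefore replace $r$ by $q$, which gives the quartic relation.

This proves part (b) and completes the proof of the theorem. ∎

## 5. The two corrections

Take $m=n=1$ in the standard order, $V=\mathbb C^{1|1}$ with $e_{ij}=E_{ij}$, and $h\notin\mathbb Q$. Then
$$\kappa_1=\operatorname{diag}(q,1),\qquad\kappa_2=\operatorname{diag}(1,q^{-1}),$$
and (R2) says $[e_1,f_1]=1$.

**The position of the diagonal factor.** In [LWX], $S_{h+}=S^+e^{\pi\mathrm ihD}$. The matrix $S_{h-}$ is $L^-$ in their introduction and $e^{-\pi\mathrm ihD}(S^-)^{-1}$ in their §2.4.

By (4), $S^+_{12}$ is a multiple of $E_{12}$. So $L^+_{12}=qS^+_{12}$, whereas $(S_{h+})_{12}=q^{-1}S^+_{12}$. The printed formulas thus multiply our $e_1$ by $q^{-2}$ and our $f_1$ by $\pm1$, and leave the $K_a$ unchanged. They give $[e_1,f_1]=\pm q^{-2}\ne1$.

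One may keep the printed $S_{h+}$ by taking $c=\pi\mathrm ih$ in the theorem. Its partner is then $e^{-2\pi\mathrm ihD}S^-e^{\pi\mathrm ihD}$. The cases $c=\pi\mathrm ih$ and $c=0$ also show that the two unmixed relations hold exactly as printed, with the definitions in the introduction of [LWX].

**The order in the mixed relation.** Suppose $RA_1B_2=B_2A_1R$, where $A$ is upper triangular with diagonal $\kappa_a$ and $B$ is lower triangular with diagonal $\kappa_a^{-1}$. Then (12) at $(i,j,k,l)=(2,1,1,2)$ forces $\kappa_1\kappa_2^{-1}=\kappa_1^{-1}\kappa_2$. In the example this says $q=q^{-1}$, which is false. With this $R$, the mixed relation must have the signs $(-,+)$, as in (3).

## References

[CL] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

[DF] J. Ding and I. Frenkel, Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$, *Comm. Math. Phys.* 156 (1993).

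[FMTV] G. Felder, Y. Markov, V. Tarasov and A. Varchenko, Differential equations compatible with KZ equations, *Math. Phys. Anal. Geom.* 3 (2000).

[FRT] L. Faddeev, N. Reshetikhin and L. Takhtajan, Quantization of Lie groups and Lie algebras, *Leningrad Math. J.* 1 (1990).

[HL] W. A. Harris and D. A. Lutz, On the asymptotic integration of linear differential systems, *J. Math. Anal. Appl.* 48 (1974).

[LWX] Q. Li, Z. Wang and X. Xu, Stokes phenomenon and quantum supergroup $U_q(\mathfrak{gl}(m|n))$, arXiv:2606.00993.

[TL] V. Toledano Laredo, Quasi-Coxeter quasitriangular quasibialgebras and the Casimir connection, arXiv:1601.04076.

[TLX] V. Toledano Laredo and X. Xu, Stokes phenomena, Poisson–Lie groups and quantum groups, arXiv:2202.10298.

[TX] Q. Tang and X. Xu, Stokes phenomenon and Yangians, arXiv:2501.17516.

[X1] X. Xu, Stokes phenomenon and Yang–Baxter equations, arXiv:1808.07654.

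[X2] X. Xu, Representations of quantum groups arising from the Stokes phenomenon, arXiv:2012.15673.

[X3] X. Xu, Quantum Stokes matrices and quantum Riemann–Hilbert–Birkhoff maps, arXiv:2606.31809.

[Y] C. N. Yang, Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, *Phys. Rev. Lett.* 19 (1967).
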